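# Viscosity and minmax solutions of the Hamilton–Jacobi equation as solutions of one graded equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop a theory of viscosity solutions for multivalued functions, represented by sheaves, in which a sheet of Morse index $k$ obeys $\partial_tu+H_k(t,x,\partial_xu)=0$. If $H_k$ is nondecreasing in $k$, the Cauchy problem is well posed, without convexity or smoothness. For $H_k=H+\kappa\operatorname{sgn}k$, the solution is the geometric solution when $\kappa=0$, and it is exactly the graph of the Crandall–Lions solution once $\kappa$ reaches an explicit, sharp threshold. An equation of the same type produces the minmax selector in finite time.

*Keywords:* Hamilton–Jacobi equation, viscosity solution, minmax solution, wave front, microlocal sheaf theory.

## 1. Introduction

The Cauchy problem
$$\text{(H-J)}\qquad \partial_tu+H(t,x,\partial_xu)=0,\qquad u(0,x)=v(x),\quad x\in\mathbb R^d,$$
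has two established notions of global solution. The method of characteristics gives a multivalued function, the *geometric solution*. From it Chaperon and Sikorav extract a Lipschitz function by taking the minmax of a generating family [Ch]. The *viscosity solution* of Crandall and Lions [CL] is defined by local inequalities, and owes its uniqueness to a comparison principle.

The two agree when $H$ is convex in $p$ [J]. Otherwise the viscosity solution can leave the wave front. Roos [R2] showed that this happens, for some smooth datum, whenever $H=H(p)$ has bounded second derivative and is neither convex nor concave. Some relations survive. Bernard [B] compared the two solutions for semiconcave data and short times. Wei [W], answering a question of Chaperon, proved that restarting the minmax at shorter and shorter intervals yields the viscosity solution in the limit; see also [R1]. These results leave the two theories separate, and they give no law of motion for wave fronts which the viscosity solution obeys.

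We show here that such a law exists. Every sheet of a wave front has a Morse index $k\in\mathbb Z$, and we let the Hamiltonian depend on it:
$$\text{(G)}\qquad \partial_tu+H_k(t,x,\partial_xu)=0\quad\text{on the sheets of index }k .$$
To see what to expect, take $H_k=H+\kappa\operatorname{sgn}k$. A concave corner of a function is a vertical segment in phase space. Tilted one way the segment has index $0$, and tilted the other way it has index $1$. So (G) should impose $-\kappa\le\partial_tu+H\le0$ on it. Likewise it should impose $0\le\partial_tu+H\le\kappa$ at a convex corner. The inequalities involving $0$ are those of Crandall and Lions, and the other two are automatic when $\kappa$ is large.

We give (G) a local weak meaning for sheaves, with no regularity assumption on their fronts. We prove a comparison principle, existence, uniqueness, stability and the Markov property (Theorem 3.6). The Hamiltonians need not be differentiable, so characteristics need not exist. For $H_k=H+\kappa\operatorname{sgn}k$ we then obtain the following picture (Theorem 4.5).

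- For $\kappa=0$ the solution is the geometric solution, and its selector is the minmax solution.
- The selector is $t$-Lipschitz in $\kappa$. In particular the minmax solution is the limit of the damped solutions as $\kappa\to0$, with error at most $\kappa t$.
- If $\kappa$ is at least the largest defect in Jensen's equality for $H$, the solution is *exactly* the graph of the viscosity solution. This threshold is sharp for every $H(p)$ in our class.

Moreover, the equation with $H_k$ equal to strictly increasing constants collapses a front onto its minmax selector in finite time (Proposition 4.3). Chaperon's iteration is therefore a splitting scheme for (G).

Several ingredients come from earlier work. The description of fronts, Hamiltonian evolution and selectors by sheaves is due to Tamarkin, Guillermou–Kashiwara–Schapira, Vichery and Guillermou [T, GKS, V, G]; interleavings in this setting are studied in [AI]. For smooth $H_k$ independent of $k$, our well-posedness theorem is essentially that of [GKS]. Our subsolution condition is a form of the truncated microsupport of [KMS], and our test sets resemble the lenses of [GV]. The proofs adapt the doubling of variables of [CL] and Ishii's Perron method [I]. The formula in Proposition 4.3 is a continuous version of Deligne's décalage [D]. In dimension one the damping is formally the vertical singular diffusion which Giga proposed to prevent overturning; see [TGO], and [GG] for its threshold in the Riemann problem for the Burgers equation.

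## 2. Lipschitz sheaves and minmax selector

Coefficients are in $\mathbb F=\mathbb Z_2$. A *sheaf* is an object of the unbounded derived category, with the notation of [KS]. We write $\mathrm H^j$ for cohomology groups and $\mathcal H^j$ for cohomology sheaves. For $Z$ locally closed, $R\Gamma_Z(F)=R\mathrm{Hom}(\mathbb F_Z,F)$. Balls $B(\cdot,\cdot)$ are closed, and $\partial$ denotes Clarke's derivative.

### 2.1. Lipschitz sheaves

Let $Y$ be $\mathbb R^d$ or $\mathbb R\times\mathbb R^d$, and let $E=Y\times\mathbb R$, with points $z=(y,a)$. For a compact convex set $K\subset Y^*$ with support function $h_K$, put $\gamma_K=\{a\ge h_K(y)\}$. Let $E_K$ be $E$ with the topology formed by the $\gamma_K$-invariant open sets. Apart from $\emptyset$ and $E$, these are the sets $\{a>\varphi(y)\}$ with $\varphi$ Lipschitz and $d\varphi\in K$ almost everywhere.

A sheaf on $E$ is *$K$-Lipschitz* if it is the inverse image of a sheaf on $E_K$, and *Lipschitz* if this holds for some $K$. One may always enlarge $K$. A Lipschitz function $u$ is represented by its *graph*
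$$\mathbb F_u:=\mathbb F_{\{a\le u(y)\}},$$
and $\mathbb F_u[k]$ represents a sheet of index $k$. When $K$ has interior points, we use the following facts.

**(L1)** The inverse image from $E_K$ to $E$ is fully faithful. If $F$ is $K$-Lipschitz and $U$ is convex and open, then $R\Gamma(U+\gamma_K;F)\to R\Gamma(U;F)$ is an isomorphism. This is [KS, Proposition 3.5.3]. It extends to unbounded complexes because the functors involved have finite cohomological dimension.

**(L2)** The $K$-Lipschitz sheaves form the smallest triangulated category, closed under sums, which contains $\mathbb F_U$ for all translates $U$ of $\operatorname{Int}\gamma_K$. Indeed, these sets form a basis of $E_K$.

**(L3)** Let $f,g:X\to E$ be continuous, with $g-f$ valued in $\gamma_K$. Then $f^{-1}(U)\subset g^{-1}(U)$ for every open set $U$ of $E_K$. This gives natural and transitive *canonical morphisms* $f^{-1}F\to g^{-1}F$ for $K$-Lipschitz $F$.

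For a Lipschitz function $g$ on $Y$, let $T_gF$ be the inverse image of $F$ under $(y,a)\mapsto(y,a-g(y))$. If $g\ge0$, there is a canonical morphism $T_gF\to F$.

**Definition 2.1.** Two Lipschitz sheaves are *$b$-interleaved* if there are morphisms $T_bF\to G$ and $T_bG\to F$ whose composites $T_{2b}F\to F$ and $T_{2b}G\to G$ are canonical. The *selector* of $F$ is
$$\operatorname{sel}F(y)=\sup\{a:\ \mathcal H^0(F)_{(y,a')}\to\mathcal H^0(F)_{(y,a)}\text{ is nonzero for all }a'<a\}.$$

**Lemma 2.2.** *We have $\operatorname{sel}\mathbb F_u=u$. If $F$ and $G$ are $b$-interleaved, their selectors differ by at most $b$.*

*Proof.* The first statement is clear. For $a'<a-b$, the canonical map of $F$ from level $a'-b$ to level $a$ factors through that of $G$ from $a'$ to $a-b$. Hence $\operatorname{sel}G\ge\operatorname{sel}F-b$, and we conclude by symmetry. ∎

### 2.2. Generating families

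Let $S(y,\eta)=Q(\eta)+\psi(y,\eta)$, where $\psi$ is Lipschitz on $Y\times\mathbb R^m$ and $Q$ is a nondegenerate quadratic form of index $m_-$. The minmax $R_S(y)$ is the infimum of the levels below which the generator of $\mathrm H_{m_-}(S_y^{\infty},S_y^{-\infty})\simeq\mathbb F$ can be represented [W, §2]. With $\pi:E\times\mathbb R^m\to E$ the projection, put
$$\Phi_S=R\pi_!\,\mathbb F_{\{a\le S\}}[m-m_-].$$

**Lemma 2.3.** *The sheaf $\Phi_S$ is bounded and Lipschitz, and $\operatorname{sel}\Phi_S=R_S$. If its microsupport contains $(y,a;\xi\,dy-da)$, then $(\xi,0)\in\partial S(y,\eta)$ for some $\eta$.*

*Proof.* Boundedness is clear. For a large ball $K$, the set $\{a>S\}$ is open in $E_K\times\mathbb R^m$. So $\mathbb F_{\{a\le S\}}$ is obtained by sums and cones from sheaves $\mathbb F_{U\times O}$, with $U$ open in $E_K$ and $O$ an open ball. Since $R\pi_!\mathbb F_{U\times O}=\mathbb F_U[-m]$, the sheaf $\Phi_S$ is Lipschitz.

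By base change and Poincaré duality,
$$\mathcal H^0(\Phi_S)_{(y,a)}=\mathrm H_c^{m-m_-}(\{S_y\ge a\})=\mathrm H_{m_-}(\mathbb R^m,\{S_y<a\}),$$
and the canonical maps are induced by inclusions. The generator at level $-\infty$ vanishes in this group exactly when it can be represented in $\{S_y<a\}$. Thus $\operatorname{sel}\Phi_S=R_S$.

The microsupport of $\mathbb F_{\{a\le S\}}$ consists of nonnegative multiples of covectors $\nu-da$ with $\nu\in\partial S$ [KS, Proposition 5.3.8]. By the non-proper direct image theorem [GS, Theorem 1.16], a covector in the microsupport of $R\pi_!$ is a limit of horizontal parts of such covectors whose vertical parts tend to $0$. So there are $(\xi_i,\nu_i)\in\partial S(y_i,\eta_i)$ with $(y_i,\xi_i,\nu_i)\to(y,\xi,0)$. As $\nu_i-dQ(\eta_i)$ is bounded, so is $\eta_i$. We conclude because $\partial S$ has closed graph. ∎

## 3. Graded solutions

From now on $y=(t,x)$ and $\xi=(\tau,p)$, so that $\dim E=d+2$. We assume:

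**(A)** The functions $H_k(t,x,p)$, $k\in\mathbb Z$, are nondecreasing in $k$, uniformly bounded and uniformly equicontinuous. There is $L_H$ such that they are independent of $x$ for $|p|\ge L_H$.

We put $H_{\pm\infty}=\lim_{k\to\pm\infty}H_k$.

### 3.1. Definition

Let $\ell$ be an affine function on $Y$ with $d\ell=\xi$, and let $r,h>0$. The *test cones* of slope $\xi$, aperture $r$ and base $B(y_0,h/r)$ are
$$C^+=\{r|y-y_0|<a-\ell(y)\le h\},\qquad C^-=\{r|y-y_0|<\ell(y)-a\le h\}.$$
We have $C^+=\{\varphi_1<a\le\varphi_0\}$ and $C^-=\{\psi_0\le a<\psi_1\}$, where
$$\varphi_1=\ell+r|y-y_0|,\quad\varphi_0=\max(\varphi_1,\ell+h),\quad\psi_1=\ell-r|y-y_0|,\quad\psi_0=\min(\psi_1,\ell-h).$$
A property holds *for small cones at $(y,\xi)$* if, for some $\rho>0$, it holds for all cones of slope $\xi$ with $r\le\rho$ and base in $B(y,\rho)$.

**Definition 3.1.** Let $F$ be a Lipschitz sheaf on $E$. It is a *subsolution* of (G) on $(s,T)$ if, for all $(y,\xi)$ with $s<t<T$ and all $k\in\mathbb Z\cup\{-\infty\}$,
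$$\tau+H_k(y,p)>0\ \Longrightarrow\ \mathrm H^j_{C^+}(F)=0\ \text{ for all }j\le-k\tag{3.1}$$
for small cones at $(y,\xi)$. It is a *supersolution* if, likewise, for all $k\in\mathbb Z\cup\{+\infty\}$,
$$\tau+H_k(y,p)<0\ \Longrightarrow\ \mathrm H^j_c(C^-;F)=0\ \text{ for all }j\ge d+1-k.\tag{3.2}$$
It is a *graded solution* if it is both. It has *datum* $F_s$, a Lipschitz sheaf on $\mathbb R^d\times\mathbb R$, if over $\{t<s\}$ it is identified with the inverse image of $F_s$. For $t>s$, we denote by $F_t$ its restriction to time $t$.

Both conditions are local and stable under extensions.

**Lemma 3.2.** *If $F$ is $K$-Lipschitz and $B(\xi,r)\cap K=\emptyset$, then $R\Gamma_{C^+}(F)=0$ and $R\Gamma_c(C^-;F)=0$.*

*Proof.* Enlarge $K$ slightly. Disjointness gives $\gamma_K+\gamma_{B(\xi,r)}=E$, so $\{a>\varphi_i\}+\gamma_K=E$ for $i=0,1$. The first statement follows from (L1).

For the second, (L2) reduces us to $F=\mathbb F_U$ with $U$ open in $E_K$. By separation there is $(e,b)\in E$ with $h_K(e)<b<\min_{\xi'\in B(\xi,r)}\xi'\cdot e$. On a line directed by $(e,b)$, the sets $U$ and $\{a<\psi_i\}$ cut out open rays pointing in the positive direction. So $U\cap C^-$ meets the line in an empty or half-open interval, and its compactly supported cohomology vanishes. ∎

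**Proposition 3.3.** *Let $u$ be a Lipschitz function on $Y$.*

1. *The sheaf $\mathbb F_u$ satisfies (3.1) for all $k\ge1$ and (3.2) for all $k\le-1$. If $\xi\notin\partial u(y)$, both test complexes vanish for small cones at $(y,\xi)$.*
2. *It satisfies (3.1), respectively (3.2), for $k=0$ if and only if $u$ is a viscosity subsolution, respectively supersolution, for $H_0$.*

*Proof.* Retracting onto the graph of $u$ gives the first formula below. For the second, the part of $C^-$ below the graph has half-open vertical fibres and does not contribute, and we apply Poincaré duality to the rest:
$$\mathrm H^j_{C^+}(\mathbb F_u)=\mathrm H^j(\{u>\varphi_1\},\{u>\varphi_0\}),\qquad \mathrm H^j_c(C^-;\mathbb F_u)=\mathrm H_{d+1-j}(\{u<\psi_1\},\{u<\psi_0\}).\tag{3.3}$$
This proves the first claim of 1. If $\xi\notin\partial u(y)$, then near $y$ the function $u$ agrees with one whose slopes lie in a compact convex set avoiding $\xi$. So Lemma 3.2 applies.

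For 2, the group $\mathrm H^0_{C^+}(\mathbb F_u)$ is nonzero exactly when some component of $\{u>\varphi_1\}$ misses $\{u>\varphi_0\}$. Such a component lies in the base. For small $\varepsilon$ it contains a local maximum of $u-\ell-r\sqrt{|y-y_0|^2+\varepsilon^2}$. This is impossible if $u$ is a subsolution and $\tau+H_0>0$ on the product of the base with $B(\xi,r)$.

Conversely, let a $C^1$ function touch $u$ from above at $y_0$ with slope $\xi$. Given $r$, we have $u(y)\le u(y_0)+\xi\cdot(y-y_0)+\frac r2|y-y_0|$ near $y_0$. Take $\ell(y_0)=u(y_0)-e$ and $h=2e$, with $e$ small. The component of $y_0$ in $\{u>\varphi_1\}$ lies in $\{|y-y_0|<2e/r\}$, where $u<\ell+h$. So (3.1) forces $\tau+H_0\le0$. Supersolutions are treated symmetrically. ∎

### 3.2. The comparison principle

An inequality $u\ge u'$ is expressed by the restriction morphism $\mathbb F_u\to\mathbb F_{u'}$. For sheaves, comparison means that morphisms propagate.

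**Theorem 3.4.** *Let $F$ be a supersolution and $G$ a subsolution on $(s,T)$. Then the restriction map*
$$\mathrm{Hom}(F|_{t<T},G|_{t<T})\longrightarrow\mathrm{Hom}(F|_{t<s},G|_{t<s})$$
*is bijective.*

*Proof.* Take $s=0$. Let both sheaves be $B(0,L_0)$-Lipschitz, with $L_0\ge1$, and put $\gamma=\gamma_{B(0,L_0)}$ and $L=3L_0$. On $E\times E$, with points $w=(z,z')$ and projections $q_1,q_2$, consider
$$W=R\mathcal Hom(q_1^{-1}F,q_2^{-1}G)$$
and the convex open sets
$$\Omega_\theta=\{a'-a>L|y'-y|,\ t<\theta\},\qquad\Omega^-=\{a'-a>L|y'-y|+Lt_+\}.$$

*Step 1: doubling the variables.* We claim that
$$R\mathrm{Hom}(F|_{t<\theta},G|_{t<\theta})\simeq R\Gamma(\Omega_\theta;W),\qquad R\Gamma(\Omega_T\cap\Omega^-;W)\simeq R\Gamma(\Omega_0;W).\tag{3.4}$$
The first map is pull-back by $q_1$, followed by the canonical morphism $q_1^{-1}G\to q_2^{-1}G$. The second is restriction.

By (L2) we may take $F=\mathbb F_U$, where $U=\{a>\varphi\}$ is a translate of $\operatorname{Int}\gamma$. For a convex open set $O$, let $O_U=q_2(O\cap q_1^{-1}U)$. The fibres of this projection are convex, so (L1) gives
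$$R\Gamma(O;W)=R\Gamma(O_U;G)=R\Gamma(O_U+\gamma;G).$$
For $O=\Omega_\theta$ we have $O_U+\gamma=(U\cap\{t<\theta\})+\gamma$, and (L1) gives the first isomorphism. For $O=\Omega_T\cap\Omega^-$ we have $O_U+\gamma=\{a>\varphi+Lt_+,\ t<T\}+\gamma$. This set equals $(U\cap\{t<0\})+\gamma$. Indeed, if $t\ge0$ and $a>\varphi(t,x)+Lt$, then $(-e,x,a-L_0(t+e))\in U$ for small $e>0$. This proves (3.4).

Call a pair of open sets $O\subset O'$ *good* if $\mathrm H^j_{O'\setminus O}(W)=0$ for $j\le1$. In that case $\mathrm H^0(O';W)\to\mathrm H^0(O;W)$ is bijective. By (3.4) and excision, it suffices to show that $\Omega^-\subset\Omega^-\cup\Omega_T$ is good.

*Step 2: penalization.* Let $\chi(r)$ equal $0$ for $r\le0$, $r^2/2$ for $0\le r\le1$, and $r-\frac12$ for $r\ge1$. For $\delta,\varepsilon,\beta>0$ put
$$\varrho(y)=L\sqrt{|y|^2+\varepsilon^2},\qquad g(w)=\frac\delta{T-t}+\beta\sqrt{1+|w|^2},$$
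with $g=+\infty$ for $t\ge T$, and
$$f_\lambda=a'-a-\varrho(y'-y)-Lt_++\lambda\delta\,\chi\Big(\frac{Lt_+-g}\delta\Big),\qquad0\le\lambda\le1 .$$
As $\delta,\varepsilon,\beta$ decrease to $0$, the sets $\{f_0>0\}$ and $\{f_1>0\}$ increase to $\Omega^-$ and $\Omega^-\cup\Omega_T$. By the Milnor exact sequence, goodness passes to unions of increasing sequences of pairs. So it suffices to prove that $\{f_0>0\}\subset\{f_1>0\}$ is good for fixed $\delta$ and all small $\varepsilon,\beta$.

The functions $f_0$ and $f_1$ agree outside the compact set $D=\{Lt_+\ge g\}$, and they are $C^1$ near $D$. On $D$, both $t$ and $T-t$ are at least $\delta/(LT)$. By Lemma A.1, it remains to show that $df_\lambda(w)$ is regular, in the sense of Appendix A, for all $w\in D$.

*Step 3: counting degrees.* On $D$ we have
$$df_\lambda=da'-da-\nabla\varrho\cdot(dy'-dy)-\mu\,dt+O(\beta),$$
where $\mu$ is a convex combination of $L$ and $\delta/(T-t)^2$. Thus $\mu\ge\mu_0:=\min(L,\delta/T^2)$. Write
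$$df_\lambda=\sigma'(da'-\xi'dy')-\sigma(da-\xi\,dy),\qquad\sigma,\sigma'=1+O(\beta).$$
By Lemma A.2, we must check that
$$R\mathrm{Hom}\big(R\Gamma_c(C^-;F)[d+2],\,R\Gamma_{C^+}(G)\big)\tag{3.5}$$
lies in degrees $\ge2$, for small cones $C^-$ at $(y,\xi)$ and $C^+$ at $(y',\xi')$.

If $|\xi|>L_0$ or $|\xi'|>L_0$, then (3.5) vanishes by Lemma 3.2. Otherwise
$$\xi'=\nabla\varrho+O(\beta),\qquad\xi=\nabla\varrho-(\mu,0)+O(\beta).$$
In particular $|\nabla\varrho|<L/\sqrt2$, so $|y'-y|<\varepsilon$. For small $\varepsilon,\beta$ we get $0<t'<T$ and, by equicontinuity,
$$\tau'+H_k(y',p')\ge A_k+\mu_0/2\quad\text{for all }k,\qquad\text{where }A_k=\tau+H_k(y,p).$$

If $A_{+\infty}<0$, the first argument of (3.5) vanishes. If $A_{-\infty}\ge-\mu_0/4$, the second vanishes. In the remaining case there is an integer $k$ with $A_{k-1}\le-\mu_0/4<A_k$. By (3.2) for $k-1$, the first argument lies in degrees $\le-k-1$. By (3.1) for $k$, the second lies in degrees $\ge1-k$. So (3.5) lies in degrees $\ge2$. ∎

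### 3.3. Existence

Perron's method becomes a truncation. We use the following form of [AJS, Theorem 3.4]. Let $\mathcal S$ be a set of objects in the derived category of a Grothendieck category. Then every object $\bar F$ fits in a distinguished triangle
$$A\to\bar F\to F\to A[1]\tag{3.6}$$
with two properties. First, $\mathrm{Hom}(X[i],F)=0$ for all $X\in\mathcal S$ and $i\ge0$. Second, $A$ lies in the smallest class which contains $\mathcal S$ and is stable under sums, extensions and the shift $[1]$.

**Proposition 3.5.** *Every Lipschitz sheaf $F_s$ is the datum of a graded solution.*

*Proof.* Take $s=0$ and let $M=\sup|H_k|$. Choose $L\ge\max(M+3,L_H+2)$ such that $F_0$ is $B(0,L)$-Lipschitz. We work on $E_K$, with $K=[-L,L]\times B(0,L)$.

Call $(C^\pm,k)$, with $k\in\mathbb Z$, *admissible* if $r\le1$, the base lies in $\{t>0\}$, and $\pm(\tau+H_k)>0$ on the product of the base with $B(\xi,r)$. It suffices to obtain the vanishing in (3.1) and (3.2) for all admissible pairs. This also covers $k=\pm\infty$.

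*The generators.* For admissible $(C^+,k)$, put
$$Z=(\{a>\varphi_1\}+\gamma_K)\setminus(\{a>\varphi_0\}+\gamma_K).$$
By (L1), $R\mathrm{Hom}(\mathbb F_Z,G)=R\Gamma_{C^+}(G)$ for every $K$-Lipschitz sheaf $G$. The sheaf $\mathbb F_Z$ is both $K$-Lipschitz and $B(\xi,r)$-Lipschitz. We claim that
$$(y,a)\in Z\ \Longrightarrow\ t>0\ \text{ and }\ \tau''+H_k(y,p'')>0\ \text{ for all }(\tau'',p'')\in B(\xi,r).\tag{3.7}$$

If $Z\ne\emptyset$, then $Z=\{\tilde\varphi_1<a\le\tilde\varphi_0\}$, where
$$\tilde\varphi_i(y)=\inf_{y'}\big(\varphi_i(y')+L|t-t'|+L|x-x'|\big).$$
Outside the base, $\varphi_1=\varphi_0$. So if $\tilde\varphi_1(y)<\tilde\varphi_0(y)$, the infimum defining $\tilde\varphi_1(y)$ is attained at a point $y'$ of the base. By convexity, some $(\tau',p')\in B(\xi,r)$ is a subgradient of $h_K$ at $y-y'$.

Admissibility gives $\tau'>-L$, whence $t\ge t'>0$. If $t>t'$, then $\tau'=L$, so $\tau''>M$ on $B(\xi,r)$. If $t=t'$ and $x\ne x'$, then $|p'|=L$, so $H_k(y,p'')=H_k(y',p'')$ on $B(\xi,r)$. In each case, and also if $y=y'$, we obtain (3.7).

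*The solution.* Let $\mathcal S$ be the set of all these sheaves $\mathbb F_Z[k]$. Let $\bar F$ be the inverse image of $F_0$ under $(t,x,a)\mapsto(x,a-Mt_+)$, which is $K$-Lipschitz, and form the triangle (3.6). The first property of that triangle says that $F$ is a subsolution.

Next consider the sheaves $A$ which vanish on $\{t\le0\}$ and satisfy
$$\mathrm H^j_c(C^-;A)=0\quad\text{for }j>d+1-l\text{ and every admissible }(C^-,l).\tag{3.8}$$
This class is stable under sums, extensions and $[1]$. We check that it contains each $\mathbb F_Z[k]$. If $l<k$, then (3.8) holds because $j+k>d+2=\dim E$. If $l\ge k$, then $H_l\ge H_k$. By (3.7), either $Z\cap C^-=\emptyset$, or the two balls of slopes are disjoint and Lemma 3.2 applies. Hence the object $A$ in (3.6) belongs to this class.

In particular $F$ has datum $F_0$. Over $\{t>0\}$, the sheaf $\bar F$ agrees with a $\{M\}\times B(0,L)$-Lipschitz sheaf, whereas the slopes of an admissible $C^-$ satisfy $\tau<M$. So $R\Gamma_c(C^-;\bar F)=0$, and
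$$\mathrm H^j_c(C^-;F)=\mathrm H^{j+1}_c(C^-;A)=0\quad\text{for }j\ge d+1-l.$$
Thus $F$ is a supersolution. ∎

**Theorem 3.6.** *Assume* (A).

1. *Every Lipschitz sheaf $F_s$ is the datum of a graded solution on $(s,T)$. Over $\{t<T\}$ it is unique, up to a unique isomorphism respecting the datum.*
2. *The resulting functors $\mathcal J^{s,t}:F_s\mapsto F_t$ satisfy $\mathcal J^{t,t'}\circ\mathcal J^{s,t}\simeq\mathcal J^{s,t'}$.*
3. *Let $(H'_k)$ satisfy* (A)*, with $|H_k-H'_k|\le\epsilon$ for all $k$. If $F_s$ and $F'_s$ are $b$-interleaved, the corresponding solutions are $(b+\epsilon(t-s))$-interleaved at time $t$.*

*Proof.* Statement 1 and functoriality follow from Theorem 3.4 and Proposition 3.5.

For 2, pull $F$ back by $(t'',x,a)\mapsto(\max(t'',t),x,a)$. This map is continuous on $E_K$ for $K=[-L,L]\times B(0,L)$. So we obtain a Lipschitz sheaf, which is the solution with datum $F_t$.

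For 3, let $g=b+\epsilon(t-s)_+$. Over $\{t>s\}$, translation by $g$ maps test cones to test cones and adds $\epsilon$ to $\tau$. So $T_gF$ is a supersolution for $(H'_k)$, and $T_gF'$ is one for $(H_k)$. Theorem 3.4 extends the initial morphisms to $T_gF\to F'$ and $T_gF'\to F$. The sheaves $T_{2g}F$ and $T_{2g}F'$ are supersolutions of their own equations. Injectivity in Theorem 3.4 then shows that both composites are canonical. ∎

The time-independent sheaf $\mathbb F_v$ solves (G) for $H_k=0$, by Lemma 3.2. So the solution with datum $\mathbb F_v$ at time $0$ is $t\sup|H_k|$-interleaved with $\mathbb F_v$ at time $t$, and its selector is finite.

## 4. Viscosity solutions and minmax solutions

We now take $H_k=H+c_k$, where $(c_k)$ is bounded and nondecreasing, with $c_0=0$. Assumption (A) holds if $H\in C^2_c([0,T]\times T^*\mathbb R^d)$, extended constantly in time. It also holds if $H=H(p)$ is bounded and uniformly continuous. In both cases (H-J) has a unique Lipschitz viscosity solution for each Lipschitz datum $v$; see [CL] and [W, §3.2]. We extend that solution by $v$ for $t<0$.

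### 4.1. The geometric solution

Let $H\in C^2_c$. We recall the generating family of [W, §2]. For $N$ large, the flow from time $it/N$ to time $(i+1)t/N$ has a compactly supported $C^1$ generating function $\phi_i(t;X,p)$, which vanishes at $t=0$. With $x_N=x$, put
$$S=v(x_0)+\sum_{i<N}\phi_i(t;x_{i+1},p_i)+\sum_{i<N}(x_{i+1}-x_i)\cdot p_i .$$
The minmax solution is $R_H^{0,t}v(x)=R_S(t,x)$.

At a critical point in the fibre, the points $(x_i,p_i)$ lie on one characteristic. The derivatives of a generating function in its initial and final times are $H$ and $-H$ at the corresponding ends, so $\partial_tS$ telescopes. Hence, for $0<t<T$,
$$(\tau,p,0)\in\partial S(t,x,\eta)\ \Longrightarrow\ \tau+H(t,x,p)=0.\tag{4.1}$$
Extend $S$ constantly in $t$ outside $[0,T]$, and use the fibre variables $w_i=x_{i+1}-x_i$ and $p_i$. Then $S-\sum w_i\cdot p_i$ is Lipschitz, as required in §2.2.

**Proposition 4.1.** *If all $c_k$ vanish, the graded solution with datum $\mathbb F_v$ is $\Phi_S$.*

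*Proof.* Suppose $\tau+H(y,p)\ne0$ and $0<t<T$. By Lemma 2.3 and (4.1), the microsupport of $\Phi_S$ contains no point $(y',a;\xi'dy-da)$ with $(y',\xi')$ near $(y,\xi)$. The propagation theorem for cones [KS, Proposition 5.2.1] then gives $R\Gamma_{C^+}(\Phi_S)=0$ for small cones. The microsupport of the Verdier dual $\mathbb D\Phi_S$ lies in the antipodal set, so the same theorem gives
$$R\Gamma_c(C^-;\Phi_S)^*=R\Gamma_{C^-}(\mathbb D\Phi_S)=0.$$
Thus $\Phi_S$ is a graded solution.

For $t\le0$ we have $S=v(x-\sum w_i)+\sum w_i\cdot p_i$. Integrate first in the variables $p_i$. Where $(w_i)\ne0$ the fibre is a closed half-space, and it contributes nothing. The locus $(w_i)=0$ contributes $\mathbb F_v[-Nd]$. So the datum is $\mathbb F_v$. ∎

### 4.2. The viscosity solution

For a closed convex set $P\subset\mathbb R^d$, define the *Jensen gap*
$$\Delta_P(H)=\sup\Big|H\Big(t,x,\sum\lambda_ip_i\Big)-\sum\lambda_iH(t,x,p_i)\Big|\le2\sup|H|,$$
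where the supremum is over $(t,x)$ and all finite convex combinations of points of $P$.

**Proposition 4.2.** *Let $u$ be the viscosity solution, and suppose $\partial_xu\in P$ almost everywhere. If $c_1\ge\Delta_P(H)$ and $c_{-1}\le-\Delta_P(H)$, then the graded solution with datum $\mathbb F_v$ is $\mathbb F_u$.*

*Proof.* For $0<t<T$, every $(\tau,p)\in\partial u(y)$ is a convex combination of points $(-H(y,p_i),p_i)$ with $p_i\in P$. So $|\tau+H(y,p)|\le\Delta_P(H)$ on $\partial u(y)$. The hypothesis of (3.1) with $k\le-1$, or of (3.2) with $k\ge1$, therefore implies $\xi\notin\partial u(y)$. Proposition 3.3 now gives all the conditions of Definition 3.1. ∎

### 4.3. The minmax selector

The damping alone can be solved explicitly.

**Proposition 4.3.** *Let $H=0$, and let $F$ be the graded solution whose datum $F_0$ is a bounded complex. Then*
$$\mathcal H^{-k}(F_t)=\operatorname{im}\big(T_{-c_{k-1}t}\,\mathcal H^{-k}(F_0)\to T_{-c_kt}\,\mathcal H^{-k}(F_0)\big).\tag{4.2}$$
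*Suppose moreover that $F_0$ is $b$-interleaved with a graph, and that $(c_k-c_{k-1})t\ge2b$ whenever $\mathcal H^{-k}(F_0)\ne0$. Then $F_t$ is the graph of $\operatorname{sel}F_0$.*

*Proof.* Let $F_0$ be $P$-Lipschitz. For a $P$-Lipschitz sheaf $X$, let $X^{(k)}$ be its inverse image under $(t,x,a)\mapsto(x,a+c_kt_+)$. There are canonical morphisms $X^{(k-1)}\to X^{(k)}$.

*One degree.* Let $A$ be concentrated in degree $0$, and let $\hat A$ be the image of $A^{(k-1)}\to A^{(k)}$. We claim that $\hat A[k]$ is a graded solution.

Over $\{t>0\}$, the sheaf $\hat A$ agrees with a $[-c_k,-c_{k-1}]\times P$-Lipschitz sheaf. To see this, replace $c_{k-1}t_+$ and $c_kt_+$ by the minimum and the maximum of $c_{k-1}t$ and $c_kt$. Lemma 3.2 then gives (3.1) at indices $l<k$ and (3.2) at indices $l\ge k$. Condition (3.1) for $l>k$ and condition (3.2) for $l<k-1$ hold for degree reasons.

Two cases remain. If $\tau>-c_k$, then $\mathrm H^0_{C^+}(\hat A)$ is a subspace of $\mathrm H^0_{C^+}(A^{(k)})=0$. If $\tau<-c_{k-1}$, then $\mathrm H^{d+2}_c(C^-;\hat A)$ is a quotient of $\mathrm H^{d+2}_c(C^-;A^{(k-1)})=0$. This proves the claim.

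*Induction on the number of degrees.* For $F_0$ in degrees $\ge-k$, we construct a solution $F$ satisfying (4.2), with a morphism $F\to F_0^{(k)}$ which is invertible over $\{t<0\}$. Take the truncation triangle $A[k]\to F_0\to B\to A[k+1]$, and let $\hat B$ be the solution already constructed for $B$. Define $F$ as the fibre of the composite
$$\hat B\to B^{(k-1)}\to A^{(k-1)}[k+1]\to\hat A[k+1].$$
It is an extension of $\hat B$ by $\hat A[k]$, so it is a solution and satisfies (4.2). By naturality, the maps $\hat B\to B^{(k)}$ and $\hat A\to A^{(k)}$ commute with the connecting morphisms. Completing them to a morphism of triangles gives the required map $F\to F_0^{(k)}$.

*Collapse.* Suppose $F_0$ is $b$-interleaved with $\mathbb F_f$. Then the canonical morphisms of length at least $2b$ factor through a translate of $\mathbb F_f$. So (4.2) vanishes for $k\ne0$.

Let $I$ be the image of $T_b\mathbb F_f\to\mathcal H^0(F_0)$. For $e\ge2b$, the factorization shows that the image of $T_e\mathcal H^0(F_0)\to\mathcal H^0(F_0)$ lies in $I$. It also contains $I$, because $T_{e+b}\mathbb F_f\to T_b\mathbb F_f$ is onto. Hence $F_t=I$. As a quotient of the constant sheaf, $I$ equals $\mathbb F_Z$ for a closed set $Z$. This set consists of the points which receive nonzero canonical maps from all lower levels. So $Z=\{a\le\operatorname{sel}F_0\}$. ∎

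**Remark 4.4.** Let $H\in C^2_c$, and suppose $c_k-c_{k-1}\ge2\sup|H|$ for $|k|\le d$. For a short time $h$ one can take $N=1$ in §4.1. The geometric solution at time $h$ then lies in degrees $[-d,d]$, and it is $h\sup|H|$-interleaved with $\mathbb F_v$. So running the equation $H_k=H$ for time $h$, and then the equation $H_k=c_k$ for time $h$, sends the graph of $v$ to the graph of $R_H^{0,h}v$. The iterated minmax is therefore exactly the splitting scheme for $H_k=H+c_k$. By Proposition 4.2, the main theorem of [W] is the Trotter formula for this equation.

### 4.4. From one solution to the other

**Theorem 4.5.** *Let $v$ be Lipschitz. Let $H\in C^2_c([0,T]\times T^*\mathbb R^d)$, or let $H=H(p)$ be bounded and uniformly continuous. For every $\kappa\ge0$, the equation*
$$\partial_tu+H(t,x,\partial_xu)+\kappa\operatorname{sgn}k=0\quad\text{on the sheets of index }k$$
*has a unique graded solution $F^\kappa$ with datum $\mathbb F_v$. Put $u^\kappa=\operatorname{sel}F^\kappa$. For $0<t<T$ the following hold.*

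1. *We have $|u^\kappa(t,x)-u^{\kappa'}(t,x)|\le|\kappa-\kappa'|\,t$.*
2. *If $H\in C^2_c$, then $F^0$ is the geometric solution $\Phi_S$, and $u^0$ is the minmax solution.*
3. *If the viscosity solution $u$ has spatial slopes in $P$ and $\kappa\ge\Delta_P(H)$, then $F^\kappa=\mathbb F_u$ and $u^\kappa=u$.*
4. *Let $H=H(p)$, and let $P$ be compact and convex. Then $F^\kappa$ is the graph of a Lipschitz function for every $v$ with slopes in $P$ if and only if $\kappa\ge\Delta_P(H)$.*

*Proof.* Existence, uniqueness and 1 follow from Theorem 3.6 and Lemma 2.2. Statement 2 is Proposition 4.1 together with Lemma 2.3, and 3 is Proposition 4.2.

For $H=H(p)$, comparison with translates shows that the viscosity solution keeps its slopes in $P$. So 3 gives sufficiency in 4. Necessity is proved in Appendix B. ∎

Below the threshold we claim no regularity of the front beyond the Lipschitz property of $F^\kappa$.

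## Appendix A. A deformation lemma

Let $W$ be a sheaf on a finite-dimensional vector space. A pair of open sets $U\subset U'$ is *good* if $R\Gamma_{U'\setminus U}(W)$ lies in degrees $\ge2$. This relation is transitive.

A covector $\zeta$ at a point $w$ is *regular* if there are a neighbourhood $N$ of $w$ and a nonempty open convex cone $\Lambda$ such that:

- $\zeta>0$ on $\bar\Lambda\setminus\{0\}$;
- every pair $U\subset U'$ of $\Lambda$-invariant open sets with $U'\setminus U\subset N$ is good.

**Lemma A.1.** *Let $f_0\le f_1$ be continuous functions which agree outside a compact set $D$ and are $C^1$ near $D$. Put $f_\lambda=(1-\lambda)f_0+\lambda f_1$. If $df_\lambda(w)$ is regular for all $w\in D$ and $\lambda\in[0,1]$, then the pair $\{f_0>0\}\subset\{f_1>0\}$ is good.*

*Proof.* By compactness and transitivity, it suffices to treat $\{f_\lambda>0\}\subset\{f_{\lambda'}>0\}$ for $\lambda<\lambda'$ close to a given $\lambda_0$.

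Cover $D$ by finitely many small open balls $N_j$, with cones $\Lambda_j$ as in the definition, such that $df_{\lambda_0}>0$ on $\bar\Lambda_j\setminus\{0\}$ throughout $\bar N_j$. Choose smooth functions $\chi_j\ge0$, compactly supported in $N_j$, with sum $1$ on $D$. Put
$$g_j=f_\lambda+(\chi_1+\dots+\chi_j)(f_{\lambda'}-f_\lambda),\qquad g_0=f_\lambda.$$
For $\lambda,\lambda'$ close to $\lambda_0$, both $g_{j-1}$ and $g_j$ increase along $\Lambda_j$ in $N_j$. Consider
$$U=(N_j\cap\{g_{j-1}>0\})+\Lambda_j,\qquad U'=(N_j\cap\{g_j>0\})+\Lambda_j .$$
Inside $N_j$ these sets are $\{g_{j-1}>0\}$ and $\{g_j>0\}$, by convexity of $N_j$. Outside $N_j$ they coincide, since a ray leaving $N_j$ crosses a region of $N_j$ where $g_{j-1}=g_j$. So $U'\setminus U=\{g_{j-1}\le0<g_j\}\subset N_j$. Hence each pair $\{g_{j-1}>0\}\subset\{g_j>0\}$ is good. ∎

**Lemma A.2.** *Let $W=R\mathcal Hom(q_1^{-1}F,q_2^{-1}G)$ on $E\times E$. Suppose that (3.5) lies in degrees $\ge2$ for small cones $C^-$ at $(y,\xi)$ and $C^+$ at $(y',\xi')$. Then, for $\sigma,\sigma'>0$, the covector*
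$$\sigma'(da'-\xi'dy')-\sigma(da-\xi\,dy)$$
*is regular at every point $w=(z,z')$ over $(y,y')$.*

*Proof.* Since $q_2^{-1}=q_2^![-d-2]$, Verdier duality and base change identify (3.5) with $R\Gamma_{C^-\times C^+}(W)$. Fix a small aperture $r$ and put
$$\Lambda=\{(e,b):b-\xi\cdot e<-r|e|\}\times\{(e,b):b-\xi'\cdot e>r|e|\}.$$
The given covector is positive on $\bar\Lambda\setminus\{0\}$.

Let $\alpha,\alpha'$ be the affine functions on the two factors which vanish at $z,z'$ and have differentials $da-\xi\,dy$ and $da'-\xi'dy'$. For small $h$, consider the $\Lambda$-invariant open sets
$$O=\{\alpha<-h\}\cup\{\alpha'>h\},\qquad V=\big(z+(0,h),\,z'-(0,h)\big)+\Lambda .$$
The set $N=V\setminus O$ is a neighbourhood of $w$ and a product of two small test cones. For each $w_1\in V$, the set $(w_1+\Lambda)\setminus O$ is empty or is again such a product.

Push the sheaf $R\mathcal Hom(\mathbb F_{(E\times E)\setminus O},W)$ forward to the topology of $\Lambda$-invariant open sets. The cones $w_1+\Lambda$ form a basis of this topology, so the result has stalks in degrees $\ge2$ on $V$. Hence $R\Gamma_{U\setminus O}(W)$ lies in degrees $\ge2$ for every $\Lambda$-invariant open set $U\subset V$.

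Finally, let $U\subset U'$ be $\Lambda$-invariant open sets with $U'\setminus U\subset N$. Then $R\Gamma_{U'\setminus U}(W)$ is the fibre of
$$R\Gamma_{(U'\cap V)\setminus O}(W)\to R\Gamma_{(U\cap V)\setminus O}(W),$$
so it lies in degrees $\ge2$. ∎

## Appendix B. An example

Let $H=H(p)$, let $P$ be compact and convex, and let $\kappa<\Delta_P(H)$. We exhibit a piecewise affine datum whose graded solution is not a graph.

Suppose first that $H(\bar p)-\sum\lambda_iH(p_i)>\kappa$ for some convex combination $\bar p=\sum\lambda_ip_i$ in $P$. Among the representations of $\bar p$, choose one which minimizes $\sum\lambda_iH(p_i)$, with all $\lambda_i>0$. Put
$$\xi_i=(-H(p_i),p_i),\qquad\xi=\sum\lambda_i\xi_i=(\tau,\bar p),\qquad u(y)=\max_i\xi_i\cdot y .$$

By minimality, $H(\sum\mu_ip_i)\ge\sum\mu_iH(p_i)$ for all convex weights $\mu_i$. Otherwise we could replace a small multiple of this combination by its barycentre and lower $\sum\lambda_iH(p_i)$. So $u$ is a viscosity supersolution. As a maximum of classical solutions, it is also a subsolution. By Proposition 3.3 and uniqueness of viscosity solutions, if the graded solution with datum $u(0,\cdot)$ were a graph, it would be $\mathbb F_u$ for $0<t<T$.

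Minimality also shows that $(1,0)$ is not in the span of the vectors $\xi_i-\xi$, since otherwise a small change of weights would increase $\tau$ with $\bar p$ fixed. So their common kernel $V$ is a proper subspace which contains a point $y_0$ with $0<t_0<T$. The function
$$N(y)=\max_i(\xi_i-\xi)\cdot y$$
is homogeneous and $V$-invariant, and $N\ge\nu\operatorname{dist}(\cdot,V)$ for some $\nu>0$.

Take a cone $C^+$ centred at $y_0$, with $\ell(y)=\xi\cdot y-e$, $h=2e$ and $r<\nu$. Such cones can be chosen arbitrarily small. In coordinates centred at $y_0$,
$$\{u>\varphi_1\}=\{N-r|\cdot|>-e\},\qquad\{u>\varphi_0\}=\{u>\varphi_1\}\cap\{N>e\}.$$
The first set is star-shaped. The second avoids $V$ and contains a large sphere of $V^\perp$, so it has nonzero reduced homology. By (3.3), $R\Gamma_{C^+}(\mathbb F_u)\ne0$. But $\tau+H(\bar p)-\kappa>0$, so this contradicts (3.1) for $k=-\infty$.

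If instead $\sum\lambda_iH(p_i)-H(\bar p)>\kappa$, we choose a maximizing representation and put $u=\min_i\xi_i\cdot y$. The same pair of sets then appears in the second formula of (3.3), and contradicts (3.2) for $k=+\infty$. This completes the proof of Theorem 4.5.

For the Burgers Hamiltonian $p^2/2$ on an interval $P$ of length $l$, the threshold is $l^2/8$.
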